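# Local limits of random maps with arbitrary face degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local limit of a uniform random map with prescribed face degrees and sublinear genus. The faces may have either parity, and a positive proportion of the edges may lie on faces of diverging degree. Convergence holds if and only if the degree of the root face converges in law on $\mathbb N\cup\{\infty\}$ and the number of vertices has linear order. It is quenched, with exponentially small deviation probabilities. We deduce that planar Boltzmann maps with a given number of edges converge locally for every weight sequence that allows a face of degree at least three. The main theorem also covers hypermaps with bounded hyperedges.

*MSC2020 subject classifications.* 60C05, 05C80, 60J80.

## 1. Introduction

Local limits of random maps were first constructed by Angel and Schramm [3] for triangulations and by Krikun [11] for quadrangulations. Björnberg and Stefánsson [4] proved that bipartite planar maps with a given number of edges converge for arbitrary Boltzmann weights. Stephenson [13] treated odd faces for critical weights, which have to be regular critical when the conditioning is on edges. Stufler [15] obtained quenched versions in the regular critical case. Budzinski and Louf found the limits in high genus of triangulations [7] and of bipartite maps with prescribed face degrees [8]. Budzinski [6] removed the tail assumption from the latter result, requiring only that faces stay finite in the limit. Recently, Tokka [16] established the limit of bipartite planar maps in which all vertices have the same degree.

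These works leave open whether maps have a local limit for *arbitrary* face degrees, as simply generated trees do for arbitrary branching weights [9]. For prescribed degree sequences, general mixtures involving odd faces are not covered. Neither is *condensation*, in which faces of diverging degree carry a positive proportion of the edges. For non-bipartite Boltzmann maps, the weights that cannot be tilted to critical ones are not covered.

We settle this question for every genus that is sublinear in the number of edges. The limit depends only on the asymptotic law of the root face degree, which may have an atom at infinity. It follows that planar Boltzmann maps converge without any assumption of parity, admissibility or criticality. The main theorem concerns bipartite maps with prescribed vertex degrees that are bounded in one colour class, so it includes constellations and regular bipartite maps. We do not treat linear genus, where the limit must be different.

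Our starting point is Stufler's analysis [14] of a condensed tree seen from a random vertex. He works in a compact space that permits infinite degrees and separates large from small degrees by a slowly growing threshold. He then changes the depth-first search so that the offspring of a large vertex is postponed. As a result, the frequency of a pattern factorises over its vertices, and nothing needs to be known about the sizes of the large vertices. We apply this idea to the blossoming trees of Bousquet-Mélou and Schaeffer [5]. In [14], the first large ancestor hides the rest of the tree. Here this does no harm, because the closure only uses the contour, which remains at that ancestor for a long time.

Two further difficulties arise. First, the trees have several types, whose frequencies are not prescribed by the degrees. We identify them by an entropy maximisation, and prove uniqueness by shifting weights along ancestral lines. Second, an arbitrary degree sequence imposes arithmetic constraints on the trees. We avoid these by counting trees with a small density of defects.

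Our use of dual potentials follows the theory of planar flows [10] and minimal orientations [1]. The limit tree is a multi-type version of the sin-tree of Aldous [2], and the reduction to a single type goes back to Miermont [12].

### Outline

Section 2 fixes conventions. Section 3 introduces blossoming trees and their profiles, and Section 4 describes the space in which the limits live. The results are stated in Section 5 and proved in Section 6.

## 2. Notation

We write $\mathbb N=\{1,2,\dots\}$ and give $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ the one-point compactification topology. Maps are connected, lie on closed oriented surfaces, and may have loops and multiple edges. Rooted maps are counted up to isomorphism. Size parameters may tend to infinity along any infinite set of integers. Total variation distance is denoted by $d_{\rm TV}$. A logarithm multiplied by zero is read as zero.

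## 3. Blossoming trees

### 3.1. Bipartite maps and closure

A bipartite map has black and white vertices and is rooted at an edge. We orient each edge $e$ from black to white, and let $e^-$ and $e^+$ be the faces on its left and right. The *dual digraph* has an arc from $e^-$ to $e^+$ for each $e$. The arcs around any vertex form a closed directed walk, so this digraph is strongly connected.

An ordinary rooted map with $m$ edges corresponds to a rooted bipartite map with $n=2m$ edges and all black degrees equal to $2$. To obtain it, put a white vertex in each face and a black vertex on each edge, and join them along incidences. Face degrees become white degrees, and vertices become faces.

A *blossoming map* is a bipartite map with additional unpaired half-edges, called *stubs*, which count towards the degrees. Stubs at black vertices are *buds*, and stubs at white vertices are *leaves*.

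Suppose that a blossoming map has one face and equally many buds and leaves. Its *closure* is formed by following the contour of the face and matching buds with leaves like opening and closing parentheses. We choose the direction of the contour so that each new edge closes off a face on its right. The face remaining at the end is the *outer face*.

### 3.2. Shapes and profiles

Fix an integer $D\ge2$. The *types* are
$$\bullet0,\dots,\bullet D,\qquad \circ1,\dots,\circ D,\qquad *.$$
A *shape* $\omega$ has a type $t(\omega)$ and an ordered list of *slots*, each with a type. There are four kinds of shapes.

1. A *white shape* of degree $k\ge1$ is a sequence of weights $(c_1,\dots,c_k)\in\{0,\dots,D\}^k$ with sum $k$ and $c_1\ge1$. It has type $\circ c_1$, and a slot of type $\bullet c_j$ for each $j\ge2$.
2. A *black shape* of degree $1\le k\le D$ is a sequence $(c_1,\dots,c_k)$ of non-negative integers with sum $k$. It has type $\bullet c_1$. For $j\ge2$, side $j$ is a slot of type $\circ c_j$ if $c_j\ge1$, and a bud otherwise.
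3. The *leaf* $\lambda$ has type $\bullet0$ and no slots.
4. The *source* $s_c$ of weight $c\in\{0,\dots,D\}$ has type $*$ and two slots, of types $\bullet c$ and $*$.

The first side of a black or white shape is its *entry*.

Filling slots with shapes of matching type produces a tree of shapes. This describes a blossoming tree, with sides listed in contour order. A chain of sources stands for a single white vertex, and each source is one of its sides. By induction, in a finite subtree whose root has type $\bullet c$ or $\circ c$,
$$\#\text{buds}-\#\text{leaves}=c-1\quad\text{or}\quad 1-c,\quad\text{respectively}.\tag{3.1}$$
These are the charge conditions of [5].

Let $|\omega|$ be the degree of a black or white shape, and $1$ for other shapes. Put $\|p\|=\sum_\omega|\omega||p(\omega)|$. For $p\ge0$ with $\|p\|<\infty$, set
$$p_i=\sum_{t(\omega)=i}p(\omega),\qquad h(p)=\sum_\omega p(\omega)\log\frac{p_{t(\omega)}}{p(\omega)}.$$
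Let $m_i(\omega)$ count the slots of type $i$ in $\omega$. We call $p$ *balanced* if
$$p_i=\sum_\omega p(\omega)m_i(\omega)\qquad\text{for every type }i.\tag{3.2}$$

Let $\alpha$ and $\beta$ be probability measures on $\overline{\mathbb N}$ and $\{1,\dots,D\}$. The set $\mathcal P(\alpha,\beta)$ of *profiles* consists of the balanced $p$ that give total mass $\alpha_k/k$ to the white shapes of degree $k$, mass $\beta_k/k$ to the black shapes of degree $k$, and mass $\alpha_\infty$ to the sources. Write
$$\gamma=1-\sum_{k<\infty}\frac{\alpha_k}{k}-\sum_k\frac{\beta_k}{k}.$$
Every profile satisfies
$$p(\lambda)=\gamma,\qquad \sum_c c\,p(s_c)=\alpha_\infty.\tag{3.3}$$
The first identity is the sum of (3.2) over the types $\bullet c$. For the second, (3.2) shows that white sides and sources together carry the same total weight as black sides, namely $1$.

### 3.3. An associated branching process

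Given a profile $p$, discard the types with $p_i=0$ and put $\zeta(\omega)=p(\omega)/p_{t(\omega)}$. A *$\zeta$-tree* is generated by filling each position of type $i$, independently, with a shape of that type drawn according to $\zeta$.

We may also grow ancestors. Given a node of type $j$, let its parent have shape $\omega$, and let the node occupy a specified slot of type $j$ in $\omega$, with probability $p(\omega)/p_j$. These probabilities sum to one by (3.2). The successive types form a finite Markov chain, the *ancestor chain*. A *closed class* means a closed communicating class of this chain.

## 4. The space of rooted maps

A bipartite map is described by the permutations $\sigma_\circ,\sigma_\bullet$ that rotate its edges around their white and black endpoints. They act transitively, and the cycles of $\sigma_\circ\sigma_\bullet$ are the faces.

Let $\mathfrak M$ be the set of transitive pairs of permutations of a finite or countable set with a root element, up to isomorphism. Infinite cycles are allowed. The *$R$-neighbourhood* of an edge is the ball of radius $R$ around it in the labelled Schreier graph of the pair. For each $R$ there are finitely many possible neighbourhoods, and they define a compact metrisable topology on $\mathfrak M$.

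The usual local topology for ordinary maps uses balls for the graph distance. If an ordinary map has finite vertex degrees, each such ball is determined by some $R$-neighbourhood in the associated bipartite map. Hence convergence in $\mathfrak M$ to a limit with finite faces implies usual local convergence of the corresponding ordinary maps. Likewise, if the limit has finite vertex degrees, the bipartite maps themselves converge in the usual sense.

## 5. The limit theorems

### 5.1. The limit map

Suppose that $\gamma>0$. Set $i_0=*$ if $\alpha_\infty>0$, and $i_0=\bullet0$ otherwise.

**Lemma 5.1.** *The function $h$ has a unique maximiser $p$ on $\mathcal P(\alpha,\beta)$. Its ancestor chain has exactly one closed class, and this class contains $i_0$.*

Using this profile, choose a black shape $\omega$ together with one of its sides, each pair having probability $p(\omega)$. Grow an infinite line of ancestors, and fill all remaining slots with independent $\zeta$-trees. Let $\mathcal T^*$ be the resulting blossoming tree, marked at the chosen side. If $\alpha_\infty>0$, it has one vertex of infinite degree, formed by a two-sided chain of sources.

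**Lemma 5.2.** *Almost surely, the parenthesis rule matches all stubs of $\mathcal T^*$, and all faces of the resulting map are finite.*

We denote this map, rooted at the edge containing the marked side, by $\mathsf B(\alpha,\beta)$. When $\beta=\delta_2$, the corresponding ordinary map is denoted by $\mathsf M(\alpha)$.

### 5.2. Prescribed degrees

For each $n$, prescribe multisets of white and black degrees, each with sum $n$, such that the black degrees are at most $D$. Let $\alpha_k^{(n)}$ and $\beta_k^{(n)}$ be the proportions of edges whose white, respectively black, endpoint has degree $k$. Assume that
$$\alpha^{(n)}\to\alpha\ \text{ weakly on }\overline{\mathbb N},\qquad \beta^{(n)}\to\beta.\tag{5.1}$$
The number of vertices is then $(1-\gamma)n+o(n)$. Let $\mathcal M_n(g)$ be the set of rooted bipartite maps of genus $g$ with these degrees, and put $h^*=\max_{\mathcal P(\alpha,\beta)}h$.

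For a finite map $B$, let $\mu_R(B)$ be the law of the $R$-neighbourhood of a uniform edge. Let $\mu_R^*$ be the law of the $R$-neighbourhood of the root of $\mathsf B(\alpha,\beta)$.

**Theorem 5.3.** *Assume (5.1), $\gamma>0$, and $g=g_n=o(n)$. Then*
$$|\mathcal M_n(g)|=(2g)!\,e^{h^*n+o(n)}.$$
*Let $\mathsf B_n$ be uniform on $\mathcal M_n(g)$. For all $R$ and $\delta>0$ there is $b>0$ such that, for large $n$,*
$$\mathbb P\big(d_{\rm TV}(\mu_R(\mathsf B_n),\mu_R^*)>\delta\big)\le e^{-bn}.$$
*In particular, $\mathsf B_n$ converges in distribution to $\mathsf B(\alpha,\beta)$.*

For ordinary maps this yields a complete criterion.

**Theorem 5.4.** *Let $\mathsf M_m$ be uniform among the rooted maps with $m$ edges, genus $g_m=o(m)$, and a prescribed realisable multiset of face degrees. The following are equivalent.*

1. *$\mathsf M_m$ converges locally in distribution to a locally finite map.*
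2. *The law of its root face degree converges on $\overline{\mathbb N}$ to a law $\alpha$ with $\sum_{k<\infty}\alpha_k/k<1/2$.*

*In this case the limit is $\mathsf M(\alpha)$.*

The assumption on the genus is sharp. By Euler's formula, the expected inverse degree of the root vertex is
$$\frac{\#\text{vertices}}{2m}=\frac12-\sum_{k<\infty}\frac{\alpha_k}{k}-\frac{g_m}{m}+o(1).\tag{5.2}$$
Convergence to $\mathsf M(\alpha)$ therefore forces $g_m=o(m)$.

### 5.3. Arbitrary Boltzmann weights

Let $(q_k)_{k\ge1}$ be non-negative numbers. Let $\mathsf M_m^q$ be a rooted planar map with $m$ edges, drawn with probability proportional to $\prod_f q_{\deg f}$. We consider large $m$ for which $2m$ is divisible by $\gcd\{k:q_k>0\}$.

**Theorem 5.5.** *If $q_k>0$ for some $k\ge3$, then $\mathsf M_m^q$ converges locally in distribution to $\mathsf M(\alpha)$, for a law $\alpha$ depending only on $q$. If $\limsup_k q_k^{1/k}=\infty$, then $\alpha=\delta_\infty$, so the limit is that of uniform plane trees.*

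If $q_k=0$ for all $k\ge3$, the maps have at most two vertices and there is no locally finite limit.

## 6. Proof of the main results

### 6.1. Preliminaries

#### 6.1.1. Recovering a tree from its closure

In a closure, each face other than the outer face lies to the right of exactly one new edge. Thus the new edges form a spanning tree of the dual digraph, directed away from the outer face.

Conversely, cutting the edges of any such directed spanning tree into stubs gives a one-face blossoming map whose closure is the original map. Indeed, a terminal face of the directed tree gives a bud followed by a leaf with no stub between them. We join these two and continue by induction.

For a function $c$ on the edges, let $Sc(x)$ be the sum of $c$ over the edges at the vertex $x$. A *gradient* $e\mapsto\phi(e^-)-\phi(e^+)$ has all vertex sums zero. On the sphere, every function with vanishing vertex sums is a circulation, and hence a gradient.

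Given a rooted spanning tree $T$, define $\psi_T(e)=0$ for $e\notin T$. For $e\in T$, let $|\psi_T(e)|$ be the number of vertices below $e$, with a positive sign if the lower endpoint is black and a negative sign otherwise. At all non-root vertices,
$$S\psi_T(x)=\begin{cases}1,&x\text{ black},\\-1,&x\text{ white}.\end{cases}\tag{6.1}$$
The sum at the root does not depend on $T$ either.

A *weighted tree* is a blossoming tree with equally many buds and leaves, a root vertex, and integer edge weights $c\ge0$, such that $c\ge1$ whenever the lower endpoint is white. We do not require $Sc=\deg$.

**Lemma 6.1.** *A weighted tree is determined by its closure together with the root vertex, the outer face, and the function $Sc$.*

*Proof.* Suppose that $(T,c)$ and $(T',c')$ give the same data, and extend their weights by zero. For small $\varepsilon>0$, the function $w=c+\varepsilon\psi_T$ is positive on $T$ and zero elsewhere. Define $w'$ likewise. Since $Sw=Sw'$, we have
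$$w'(e)-w(e)=\phi(e^-)-\phi(e^+)$$
for a function $\phi$ that vanishes on the outer face.

Off $T$, the left side is non-negative. Following the directed dual tree from the outer face gives $\phi\le0$. Using $T'$ gives $\phi\ge0$. Hence $w=w'$, so $T=T'$ and $c=c'$. ∎

#### 6.1.2. Postponing the large vertices

Assume (5.1) and $g=o(n)$. Here we allow $\gamma=0$. Choose $\Omega_n\to\infty$ so slowly that $\Omega_n\le\log\log n$ and
$$\sum_{k\le\Omega_n}|\alpha^{(n)}_k-\alpha_k|\to0.\tag{6.2}$$
A white vertex is *large* if its degree exceeds $\Omega_n$. There are $o(n)$ large vertices, of total degree $\alpha_\infty n+o(n)$.

We add one auxiliary shape of each type, called a *hole*, which has no slots. Profiles give holes mass zero.

**Lemma 6.2.** *To each $B\in\mathcal M_n(g)$ one may assign a one-face blossoming map $U$ with closure $B$, a set of $o(n)$ cut edges of $U$, and an ordered forest of shapes, called its code, with the following properties.*

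1. *The $o(n)$ trees of the code describe the components left by the cuts. Large vertices are represented by chains of sources, and all other vertices by black or white shapes. There are $o(n)$ holes.*
2. *Each code is assigned to at most $(2g)!\,e^{o(n)}$ maps.*

*All bounds are uniform in $B$.*

*Proof.* Choose a face, a vertex $\rho$, and a spanning tree $T_0$ rooted at $\rho$. Give the dual arcs lengths $1+\varepsilon\psi_{T_0}$, with $\varepsilon>0$ small. Take a shortest-path tree $A$ from the chosen face, and obtain $U$ by cutting the edges of $A$ into stubs.

Adding the gradient of the distance to the lengths gives a non-negative function $c+\varepsilon\psi$. Here $c$ and $\psi$ are integer-valued, vanish on $A$, and are bounded independently of $\varepsilon$. They satisfy $Sc=\deg$ and $S\psi=S\psi_{T_0}$. For small $\varepsilon$, we thus have $c\ge0$, and $c\ge1$ wherever $\psi<0$. The sum at the black endpoint shows that $c\le D$.

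By (6.1), each black vertex other than $\rho$ has an edge with $\psi>0$, and each white vertex other than $\rho$ has an edge with $\psi<0$. Choose one as its entry. These edges are distinct and lie in $U$. As $U$ has cycle rank $2g$, exactly $2g$ of its edges are not chosen. The cycles formed by chosen edges are vertex-disjoint, so there are at most $2g$ of them.

Cut the unchosen edges and one edge from each of these cycles. Give $\rho$ an entry of positive weight and cut it. Also cut the entry of every large vertex. This makes $o(n)$ cuts.

Each remaining component is a tree, rooted at its unique vertex whose entry was cut. All white entries have positive weight. The weights therefore turn each component into a tree of shapes. Large vertices occur only as roots, and we replace them by chains of sources. Slots belonging to cut half-edges, and the last slot of each chain, receive holes.

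The cut edges connect the components into a graph of cycle rank $2g$. Choose a rooted spanning tree of this graph and list the components in breadth-first order, ordering children by their attachment positions. This list is the code.

To recover $U$, mark each cut half-edge as leading to a parent, to a child, or to one of the $2g$ extra edges. The order of the list then determines all connections except the pairing of the $4g$ extra half-edges. There are $e^{o(n)}$ markings, at most $(4g-1)!!\le4^g(2g)!$ pairings, and $n$ choices of root edge. ∎

#### 6.1.3. Properties of the entropy

**Lemma 6.3.**

1. *The set $\mathcal P(\alpha,\beta)$ is compact for $\|\cdot\|$, and $h$ is continuous for this norm. If $N_n(\omega)$ are the shape counts of any sequence of codes, then every subsequence of $N_n/n$ has a further subsequence converging in norm to a profile.*
2. *If $\gamma>0$, then $\mathcal P(\alpha,\beta)$ is non-empty.*
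3. *The function $h$ is concave. Let $\bar p=(p+p')/2$. If $h(\bar p)=(h(p)+h(p'))/2$, then $p(\omega)=p_i\,\bar p(\omega)/\bar p_i$ whenever $i=t(\omega)$ and $\bar p_i>0$.*
4. *Suppose that $p$ maximises the sum of $h$ and a finite affine function on the segment $[p,p']$. If $p'(\omega)>0$ and $p_{t(\omega)}>0$, then $p(\omega)>0$.*

*Proof.* (1) There are $O(4^k)$ shapes of size $k$. The degree constraints and (6.2) make the tails of the norm uniformly small, which gives the compactness assertions. Code counts satisfy (3.2) up to their $o(n)$ roots, so their limits are profiles. For continuity, write $h(p)=\sum_i p_i\log p_i-\sum_\omega p(\omega)\log p(\omega)$. The tail of the second sum is controlled by $x\log(1/x)\le2kx+e^{-2k}$, applied with $k=|\omega|$.

(2) Rounding gives degree sequences satisfying (5.1). For large $n$ they have $\nu\le n$ vertices. Lower the degrees, keeping them positive, until each colour has degree sum $\nu-1$. There is a bipartite tree with these degrees. Restore the missing half-edges as stubs and take the closure. Thus $\mathcal M_n(0)$ is non-empty, and (1) applies.

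(3) Apply the log-sum inequality and its equality case to each term of $h$.

(4) Suppose that $p(\omega)=0$, and put $p^\varepsilon=(1-\varepsilon)p+\varepsilon p'$. Every term of $h$ is concave and non-negative, so
$$h(p^\varepsilon)\ge(1-\varepsilon)h(p)+\varepsilon p'(\omega)\log\frac{(1-\varepsilon)p_{t(\omega)}}{\varepsilon p'(\omega)}.$$
The gain of order $\varepsilon\log(1/\varepsilon)$ contradicts maximality. ∎

### 6.2. The optimal profile

*Proof of Lemma 5.1.* Let $p$ be any maximiser. Note that $p_{\bullet0}\ge p(\lambda)=\gamma>0$.

**Step 1: if $\alpha_\infty>0$, then $p(s_0)>0$.** Since $\gamma>0$, there is $k\ge2$ with $\beta_k>0$. Let $u$ count one source $s_k$, one black shape $(k,0,\dots,0)$, and $k-1$ copies each of $s_0$ and $\lambda$. This function is balanced.

Remove mass $\varepsilon k$ from both $\alpha_\infty$ and $\beta_k$, and normalise. For small $\varepsilon$, the new parameters still have positive $\gamma$, so they admit a profile $p''$. Then $(1-\varepsilon k)p''+\varepsilon u$ belongs to $\mathcal P(\alpha,\beta)$ and charges $s_0$. Lemma 6.3(4) gives the claim.

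Thus, when $\alpha_\infty>0$, the class $\{*\}$ is closed and $\bullet0$ is transient. In both regimes it remains to exclude a closed class $C$ containing neither $*$ nor $\bullet0$. Suppose that such a class exists, and let $C_0$ be the communicating class of $\bullet0$.

**Step 2: $C_0$ is closed.** A *loop* is a sequence $(\omega_1,\dots,\omega_L)$ of black and white shapes, each with a marked slot, such that the marked slot of $\omega_j$ has the type of $\omega_{j+1}$. Indices are taken modulo $L$. The *probability* of the loop is $\prod_j\zeta(\omega_j)$. For a communicating class $K\ne\{*\}$, the probabilities of the loops of length $L$ in $K$ sum to $\operatorname{tr}Q_K^L$, where $Q_K$ is the transition matrix of the ancestor chain restricted to $K$.

Take a loop of positive probability in $C$, and let $r\in\{1,\dots,D\}$ be its smallest black entry weight. Subtract $r$ from all black entries and all marked white sides. Add $r$ to all white entries and all marked black sides. Vertex sums are unchanged, weights stay non-negative, and white entries stay positive. The new weights are at most $D$, since each modified weight occurs in a black shape. We obtain a *shifted loop* $(\omega_j')$, which passes through $\bullet0$.

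Unmarked slots are unchanged. Hence $u=\sum_j(\mathbf 1_{\omega_j'}-\mathbf 1_{\omega_j})$ satisfies (3.2), and $p+\varepsilon u$ is a profile for small $\varepsilon>0$.

We claim that $p(\omega_j')>0$ for all $j$. Lemma 6.3(4) gives this whenever the type of $\omega_j'$ has positive mass, and then the next type has positive mass by (3.2). Starting from $\bullet0$ and going round the loop proves the claim.

Consequently $p-\varepsilon u$ is also a profile for small $\varepsilon$, and the derivative of $h$ in direction $u$ vanishes. Since $\partial h/\partial p(\omega)=-\log\zeta(\omega)$, this says that
$$\prod_j\zeta(\omega_j')=\prod_j\zeta(\omega_j).\tag{6.3}$$
The shifted loop lies in $C_0$, and the shift is at most $D$-to-one. Therefore
$$\operatorname{tr}Q_C^L\le D\operatorname{tr}Q_{C_0}^L.$$
The left side does not tend to zero, so $C_0$ is closed.

**Step 3: a contradiction.** Let $J$ be the set of types from which the ancestor chain can reach $C$. Step 2 shows that $\bullet0\notin J$. If a shape of positive mass has type in $J$, then so do all its slots. A white shape of this kind therefore has no zero weight, and all its weights equal $1$.

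It follows that $\circ1$ is the only white type in $J$, and that $C=\{\circ1,\bullet1\}$. A black shape of positive mass and type $\bullet1$ has weights at most $1$, so its weights also all equal $1$.

A shape of degree at least three on a loop of positive probability in $C$ would thus have an unmarked slot with type in $C$. Its shifted copy would have the same slot and a type in $C_0$. This is impossible because $C$ is closed.

Hence the only ancestral steps in $C$ use the black and white shapes $(1,1)$. The loop formed by these two has probability one. By (6.3), the black shape $(0,2)$ has $\zeta$-probability one. This contradicts $\zeta(\lambda)>0$.

**Step 4: uniqueness.** Let $p,p'$ be maximisers. Their midpoint $\bar p$ is a maximiser too. By Lemma 6.3(3) and (3.2), the function $i\mapsto p_i/\bar p_i$ is harmonic for the ancestor chain of $\bar p$. This finite chain has one closed class, so the function is constant. Thus $p$ is a multiple of $\bar p$. Both have total black degree $1$, so $p=\bar p=p'$. ∎

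### 6.3. Closing the limit tree

From now on $p$ is the optimal profile. By uniqueness, $p(\omega)$ is invariant under permutations of the non-entry sides of a black or white shape.

A *block* is a $\zeta$-tree started from type $i_0$, in which all slots of type $i_0$ are left open. Let $\pi$ be its law. Reversing ancestral paths shows that the expected number of nodes of type $j\ne i_0$ in a block is $p_j/p_{i_0}$ times the probability that the ancestor chain from $j$ hits $i_0$. This probability is one. Similarly, the expected number of open slots is the return probability to $i_0$. Hence blocks are almost surely finite, and
$$\mathbb E_\pi[\#\text{nodes of shape }\omega]=\frac{p(\omega)}{p_{i_0}},\qquad \mathbb E_\pi[\#\text{open slots}]=1.\tag{6.4}$$
The probability of a block is the product of the $\zeta$-probabilities of its shapes. Thus $\pi$ has entropy $h^*/p_{i_0}$.

*Proof of Lemma 5.2.* If $i_0=\bullet0$, a $\zeta$-tree of this type is a critical Galton–Watson tree of blocks. The single leaf is a block without open slots, so this tree is almost surely finite. If $i_0=*$, the subtree hanging from a source lies within one block and is finite. Every type occurs in some block with positive probability. In both cases, therefore, all subtrees hanging from the ancestral line or the infinite vertex are finite. The contour of $\mathcal T^*$ is a single two-sided sequence.

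Define a height along the contour that rises by one at each bud and falls by one at each leaf. It suffices to show that the height is unbounded below in both directions. Then every stub is matched, and every finite contour segment lies between a matched pair. The latter property makes all faces finite.

Suppose first that $\alpha_\infty>0$. By (3.1), a source of weight $c$ and its subtree change the height by $c-1$. Apart from the source above the marked side, these increments are independent and identically distributed. They are bounded, centred by (3.3), and non-degenerate because $p(s_0)>0$. The claim follows.

Now suppose that $\alpha_\infty=0$. Let $L_j$ and $R_j$ be the heights just before and just after the subtree of the $j$th ancestor. By (3.1), $|R_j-L_j|\le D$. Put $Z_j=L_j+R_j$. The increment $Z_j-Z_{j-1}$ is the total height change at the sides after the ancestral slot, minus that at the sides before it. By (3.1), it depends only on the shape and its marked slot.

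Reversing the non-entry sides negates this increment and preserves its probability. Given the marked shapes up to reversal, the increments are therefore integers with independent fair signs. If infinitely many are non-zero, then $Z_j$ is unbounded, and symmetry and the zero-one law give $\liminf Z_j=-\infty$.

Let $C$ be the closed class. Each shape of positive mass with a marked slot of type in $C$ occurs infinitely often. Suppose one has a side of weight different from $1$, other than its entry and marked slot. Moving that side past the marked slot changes the increment, so one of the two arrangements has a non-zero increment, as required.

If there is no such shape, the entry and marked weights always sum to $2$. Then $C=\{\bullet0,\circ2\}$, and each shape of positive mass has at most one slot with type in $C$. Shapes with such a slot have type in $C$. Summing (3.2) over $C$ now gives
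$$\sum_{i\in C}p_i\le\sum_{i\in C}p_i-p(\lambda),$$
a contradiction. ∎

### 6.4. Counting maps

**Lemma 6.4.** *Assume (5.1) and $g=o(n)$. If $\mathcal M_n(g)$ is non-empty, then*
$$|\mathcal M_n(g)|\le(2g)!\,e^{h^*n+o(n)}.$$
*If $\gamma>0$, then for all $R$ and $\delta>0$ there is $b>0$ such that at most $(2g)!\,e^{(h^*-b)n}$ of these maps satisfy $d_{\rm TV}(\mu_R(B),\mu_R^*)>\delta$, for large $n$.*

*Proof.* A code has at most $4n$ nodes, drawn from $O(4^{\Omega_n})$ shapes. Hence there are $e^{o(n)}$ possibilities for its shape counts $N$ and its list of root types. Fix both.

Generate a forest with these root types using $\zeta_N(\omega)=N(\omega)/N_{t(\omega)}$. Every code with counts $N$ has probability $e^{-h(N)}$, so there are at most $e^{h(N)}$ such codes. Lemma 6.3(1) gives $h(N)=nh(N/n)\le h^*n+o(n)$, uniformly. The first assertion follows from Lemma 6.2.

Let $\gamma>0$. By compactness and uniqueness, for each $\varepsilon>0$ there is $b'>0$ such that the codes with $\|N/n-p\|>\varepsilon$ number at most $e^{(h^*-b')n}$.

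A *pattern* $P$ is a finite tree of shapes in which some slots may be left open. Let $X_P$ count its occurrences in the forest. If $P$ has at least two nodes, remove its last node in depth-first order. Call the resulting pattern $P'$ and the removed shape $\omega$.

Reveal the random forest in depth-first order, for at most $4n$ steps. Before a position is filled, we know whether it is the missing node of an occurrence of $P'$. It plays this role for at most one occurrence. On the event that the exploration finishes, $X_P-\zeta_N(\omega)X_{P'}$ is therefore the final value of a martingale with increments bounded by one. By the Azuma–Hoeffding inequality, at most $2e^{h(N)-\varepsilon^2n/8}$ codes with the given data satisfy
$$|X_P-\zeta_N(\omega)X_{P'}|>\varepsilon n.$$

Fix finitely many patterns whose shapes have positive $p$-mass. By induction on their sizes, all but $e^{(h^*-b'')n}$ codes, for some $b''>0$, have each $X_P/n$ within any prescribed distance of
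$$p_{t(\text{root of }P)}\prod_{x\in P}\zeta(\omega_x).\tag{6.5}$$

Mark a black side in $P$. In the construction of $\mathcal T^*$, the ancestor probabilities telescope, so (6.5) is exactly the probability of seeing this marked pattern. In a code, occurrences of $P$ correspond bijectively to black sides at which the marked pattern is seen.

By Lemma 5.2, the $R$-neighbourhood of the root of $\mathsf B(\alpha,\beta)$ is almost surely determined by a finite ball in the tree of shapes. It suffices that the ball contains the relevant sides and the contour segments between the relevant matched stubs. Taking balls of one large radius, we find finitely many mutually exclusive marked patterns, of total probability at least $1-\delta/4$, each of which determines this neighbourhood.

An occurrence in a code gives the same neighbourhood in $B$, unless it touches a cut half-edge. Only $o(n)$ occurrences do so. Thus sufficiently accurate frequencies (6.5) imply $d_{\rm TV}(\mu_R(B),\mu_R^*)\le\delta$. Lemma 6.2(2) completes the proof. ∎

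**Lemma 6.5.** *Assume (5.1), $\gamma>0$, and $g=o(n)$. Then $|\mathcal M_n(g)|\ge(2g)!\,e^{h^*n-o(n)}$.*

*Proof.* **The planar case.** Fix $\varepsilon>0$ and a finite set $\mathcal B$ of blocks. We write $\eta$ for non-negative quantities whose upper limit as $n\to\infty$ can be made arbitrarily small by taking $\varepsilon$ small and $\mathcal B$ large.

Take $\lfloor(1-\varepsilon)np_{i_0}\pi(F)\rfloor$ copies of each $F\in\mathcal B$. By Stirling's formula, this multiset has at least $e^{(h^*-\eta)n}$ orderings. By (6.4), for large $n$ it uses no more vertices of any colour and degree than are prescribed. Apart from the large vertices, the unused vertices have total degree at most $\eta n$.

Suppose that $\alpha_\infty=0$. The single leaf has multiplicity close to $\gamma n$. By (6.4), changing this multiplicity by at most $\eta n$ makes the number of open slots one less than the number of blocks. The number of orderings remains at least $e^{(h^*-\eta)n}$. By the cycle lemma, each ordering has a cyclic shift that is the depth-first listing of a tree of blocks. Form this tree, and turn the entry of its black root into a bud.

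Suppose instead that $\alpha_\infty>0$. Join the $o(n)$ large vertices in a path through unused black vertices of degree at least two, of which there are linearly many. Give the path edges weight one, and root the path at its first vertex. Fill the remaining sides of the large vertices with the blocks, in their order. There is enough room, and at most $\eta n$ sides remain. All unused sides become stubs.

In this second case, the mean source weight is within $\eta$ of $1$. For a uniform ordering, the total source weight at a large vertex of degree $k$ has standard deviation at most $D\sqrt k$. These bounds sum to at most $Dn/\sqrt{\Omega_n}=o(n)$. By Markov's inequality, at least half of the orderings satisfy
$$\sum_x|Sc(x)-\deg x|\le\eta n.\tag{6.6}$$
In the first case this sum is zero.

In both cases, the tree has at least $(1-\eta)n$ half-edges of each colour and at most $(1-\gamma)n+o(n)$ vertices. It therefore has at least $(\gamma-\eta)n$ buds and at least $(\gamma-\eta)n$ leaves. The vertices still unused have total degree at most $\eta n$. Attach each of them to a stub of the opposite colour by an edge of weight one, leaving its other sides as stubs.

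We now have a weighted tree with exactly the prescribed degrees, and (6.6) still holds. It carries a distinguished first side at its root. Each such tree arises from at most $e^{\eta n}$ orderings, since it suffices to specify the added vertices and the cyclic shift.

Its closure belongs to $\mathcal M_n(0)$. Given the closure, there are at most $n$ choices of outer face and at most $e^{\eta n}$ integer functions $Sc$ satisfying (6.6). Lemma 6.1 yields
$$|\mathcal M_n(0)|\ge e^{h^*n-o(n)}.$$

**Positive genus.** A map in $\mathcal M_n(0)$ has $\gamma n+o(n)$ faces. Choose a subtree of its dual with $2g$ edges, and cut the corresponding edges into stubs. The map stays connected and all stubs lie in one face. Each of the $(2g)!$ ways of pairing buds with leaves gives a map of genus at most $g$.

The resulting map and its set of new edges determine the blossoming map and the new pairing. The original pairing was non-crossing, leaving at most $16^g$ possibilities. As $\binom n{2g}16^g=e^{o(n)}$, some $g'\le g$ satisfies
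$$|\mathcal M_n(g')|\ge(2g)!\,e^{h^*n-o(n)}.$$
Lemma 6.4 now gives $(2g)!/(2g')!=e^{o(n)}$. It follows that
$$(g-g')\log n=o(n).\tag{6.7}$$
This is immediate if $g<\sqrt n$. Otherwise use $(2g)!/(2g')!\ge(2g/e)^{2(g-g')}$.

It remains to raise the genus. A strongly connected digraph with at least three vertices contains a directed path through three distinct vertices. Choose such a path in the dual, crossing edges $e,e'$, and exchange the white halves of these edges. This conjugates $\sigma_\circ$ by $(e\ e')$, so the new face permutation is
$$(e\ e')(\sigma_\circ e\ \,\sigma_\circ e')\,\sigma_\circ\sigma_\bullet.$$
The three faces merge into one. In particular, $e$ and $e'$ remain in the same orbit, so the map stays connected. Its degrees are unchanged and its genus rises by one.

This operation is at most $n^2$-to-one. Applying it $g-g'$ times and using (6.7) proves the lemma. ∎

### 6.5. Convergence for prescribed degrees

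*Proof of Theorem 5.3.* The enumeration and the deviation bound follow from Lemmas 6.4 and 6.5. The law of $\mathsf B_n$ is invariant under rerooting at a uniform edge, which gives convergence in distribution. ∎

*Proof of Theorem 5.4.* Under (2), apply Theorem 5.3 with $n=2m$ and $\beta=\delta_2$. Lemma 5.2 and Section 4 give convergence in the usual local topology.

Conversely, for each finite $k$ the event that the root face has degree $k$ is local. Thus (1) implies convergence of its law to some $\alpha$. The expected inverse root degree converges to a positive number, so (5.2) gives $\sum_{k<\infty}\alpha_k/k<1/2$. ∎

### 6.6. Convergence for Boltzmann weights

*Proof of Theorem 5.5.* Put $n=2m$ and $a=\limsup_k q_k^{1/k}$. Given its face degrees, $\mathsf M_m^q$ is uniform. It therefore suffices to prove that the random law $\alpha^{(n)}$ converges in probability to a deterministic law with $\gamma>0$. There are $e^{O(\sqrt n)}$ degree sequences. By the construction in Lemma 6.3(2), any of them with at most $m+1$ faces is realised by a planar map.

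**The case $a=\infty$.** Fix $k$ with $q_k>0$ and $\delta>0$. Consider a degree sequence with at least $\delta n$ faces of degree $k$. For $L>k$, replace $\lfloor\delta n/L\rfloor$ groups of $L$ such faces by groups of $k$ faces of degree $L$. The number of faces decreases, so the new sequence is realisable. For a suitable fixed $L$ and large $n$, the weight is multiplied by
$$(q_L^k/q_k^L)^{\lfloor\delta n/L\rfloor}\ge100^n.$$
By Tutte's formula [17], there are at most $12^m$ rooted planar maps with $m$ edges. The original sequence thus has probability at most $12^m100^{-n}$. A union bound gives $\alpha^{(n)}\to\delta_\infty$ in probability.

**The case $a<\infty$.** On the convex set $\bigcup_\alpha\mathcal P(\alpha,\delta_2)$, define the concave function
$$\Phi(p)=h(p)+\sum_{k<\infty}\frac{\alpha_k}{k}\log q_k+\alpha_\infty\log a\ \in[-\infty,\infty).$$
Fix $r\ge3$ with $q_r>0$ and a profile $p^\circ\in\mathcal P(\delta_r,\delta_2)$. Then $\Phi(p^\circ)$ is finite and $p^\circ(\lambda)>0$. Let $W_m$ be the total weight of the maps with $m$ edges. We claim that
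$$\liminf n^{-1}\log W_m\ge\sup\Phi.\tag{6.8}$$

First take a profile $p$ with finite $\Phi(p)$ and $\gamma>0$. Use $\lfloor(1-\varepsilon)n\alpha_k/k\rfloor$ faces of each degree $k\le K$. If $\alpha_\infty>0$, add $\lfloor(1-\varepsilon)n\alpha_\infty/L\rfloor$ faces of a large degree $L$ with $q_L^{1/L}$ close to $a$. The divisibility assumption lets us fill the remainder with faces of degree $r$ and boundedly many other allowed faces of bounded degree.

Let $\varepsilon\to0$ and $K,L\to\infty$ slowly, with $q_L^{1/L}\to a$. Lemma 6.5 gives the lower bound $\Phi(p)$. Mixing with $p^\circ$ and using concavity extends this bound to $\gamma=0$. This proves (6.8).

Degree sequences of probability below $e^{-n^{2/3}}$ have negligible total probability. Consider any subsequential limit $\alpha$ of the remaining ones. The function $k\mapsto k^{-1}\log q_k$, extended by $\log a$ at infinity, is upper semicontinuous and bounded above. Lemma 6.4 therefore gives, along the subsequence,
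$$\limsup n^{-1}\log W_m\le\Phi(p)$$
for some $p\in\mathcal P(\alpha,\delta_2)$. By (6.8), this $p$ maximises $\Phi$. It remains to show that every maximiser has $\gamma>0$, and that there is only one.

Suppose that a maximiser has $p(\lambda)=0$. Comparison with $p^\circ$ in Lemma 6.3(4) shows that $p_{\bullet0}=0$. By (3.2) and (3.3), all white sides and all sources then have weight $1$. We distinguish three cases.

- If $\alpha_\infty>0$, then $a>0$. The profile giving mass $1/2$ to each of $s_0$, $s_2$, $\lambda$ and the black shape $(2,0)$ has finite $\Phi$. It charges $s_0$, contradicting Lemma 6.3(4).
- If $\alpha_\infty=0$ and $q_1>0$, take the white shapes $(2,0,1,\dots,1)$ and $(1,2,0,1,\dots,1)$ of degree $r$, the black shapes $(0,2)$ and $(2,0)$, one leaf, $2r-5$ black shapes $(1,1)$, and $2r-6$ white shapes $(1)$. This collection is balanced, and its normalisation has finite $\Phi$. It contains a shape of type $\circ1$ that $p$ does not charge. Since $p_{\circ1}>0$, this again contradicts Lemma 6.3(4).
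- If $\alpha_\infty=0$ and $q_1=0$, then $\gamma=0$ forces $\alpha=\delta_2$, and $h(p)=0$. The profile giving mass $1/2$ to the black shape $(0,2)$ and the white shape $(2,0)$ has the same value of $\Phi$. It is a maximiser with no leaves and positive mass on type $\bullet0$, which was excluded above.

Thus all maximisers have $\gamma>0$. The midpoint of two maximisers is again a maximiser. In particular, it maximises $h$ for its own degree law, so its ancestor chain has one closed class. Equality also holds in the concavity inequality for $h$. Step 4 of the proof of Lemma 5.1 now shows that the two maximisers coincide. ∎
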